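\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CD}{\mathscr D}
\newcommand{\CI}{\mathscr I}
\newcommand{\CK}{\mathscr K}
\newcommand{\CM}{\mathscr M}
\newcommand{\CN}{\mathscr N}
\newcommand{\CW}{\mathscr W}
\newcommand{\CX}{\mathscr X}
\newcommand{\CY}{\mathscr Y}
\newcommand{\FS}{\widehat{\mathfrak S}}
\newcommand{\FC}{\mathfrak C}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bGamma}{\boldsymbol\Gamma}
\newcommand{\e}{\textup{e}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rn}{\mathrm n}
\newcommand{\ra}{\mathrm a}
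\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Ternary quadratic forms and large moduli]{Quantitative strong approximation for ternary quadratic forms with large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be an indefinite ternary integral quadratic form and let $-m\Delta_F$ be a non-zero square. We count, with a smooth weight, the solutions of $F(\bx)=m$ of height $\ll B$ in a primitive residue class modulo $L$. The formula has an explicit secondary term and an error $O(B^{39/64+\varepsilon})$, uniformly in $m$ and in $L\leqslant B$. It is an asymptotic formula for every class when $L\leqslant B^{1/4-\varepsilon}$. If $\gcd(L,m)$ is bounded, it is one for almost every class in the optimal range $L\leqslant B^{1/2-\varepsilon}$, and in almost every class the leading term involves $\log(B/L)$ in place of $\log B$. Individual classes can violate the formula once $L\geqslant B^{1/3+\varepsilon}$.
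\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $F\in\BZ[x_1,x_2,x_3]$ be a non-degenerate indefinite quadratic form, and let $\Delta_F$ be the determinant of the symmetric matrix representing it. For a non-zero integer $m$, let $\CW_m$ be the affine $\BZ$-scheme $(F=m)$. We suppose throughout that $\CW_m(\widehat\BZ)\neq\varnothing$ and that $-m\Delta_F$ is a rational square. The quadric is then ruled by two families of rational lines, and the number of its integral points of height at most $B$ grows like $B\log B$.

Huang \cite{Huang} counted these points in a residue class to a fixed modulus $L$, for $m=O(B^{2-\theta})$, with an error term that saves a small power of $\log B$. In this article we remove the restriction on $m$, save a power of $B$, and let $L$ grow like a power of $B$. The last point is our main concern. There are roughly $L^2$ classes, so $L=B^{1/2}$ is the natural limit.

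\subsection*{Principal results}
Fix a real weight $w\in C_c^\infty(\BR^3)$. For $B\geqslant3$ and $\bGamma\in\CW_m(\BZ/L\BZ)$, the counting function is
$$\CN(\bGamma):=\sum_{\substack{\bx\in\BZ^3,\ F(\bx)=m\\ \bx\equiv\bGamma\bmod L}}w\Big(\frac\bx B\Big).$$
The singular integral and the singular series (with convergence factors) are
\begin{gather*}
\CI(w;z):=\int_\BR\int_{\BR^3}w(\bx)\e\big(\theta(F(\bx)-z)\big)\dd\bx\dd\theta,\qquad \CI:=\CI(w;m/B^2),\\
\FS:=\prod_p\Big(1-\frac1p\Big)\lim_{k\to\infty}\frac{\#\{\bx\in\CW_m(\BZ/p^k\BZ):\bx\equiv\bGamma\bmod p^{\operatorname{ord}_pL}\}}{p^{2k}}.
\end{gather*}
Our main term is
$$\CM(\bGamma):=\CI\,\FS\,B\log B+aB,$$
where $a$ is defined in \eqref{eq:a}. It is a regularised sum over the rational lines plus an adelic integral, and it depends on $B$ only through $m/B^2$.

Let $\psi(L):=L\prod_{p\mid L}(1+1/p)$. Let $\vartheta$ be an admissible exponent towards the Ramanujan--Selberg conjecture for $\GL_2$ over $\BQ$. By Kim and Sarnak \cite{KS} one may take $\vartheta=7/64$.

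\begin{theorem}\label{thm:main}
Uniformly in $m$, in $L\leqslant B$, and in $\bGamma$ with $\gcd(\bGamma,L)=O(1)$,
$$\CN(\bGamma)=\CM(\bGamma)+O\Big(B^{\frac12+\varepsilon}\min\Big(B^\vartheta,\,1+\frac{B^{1/4}}L\Big)\Big).$$
Either $\FS=\CN(\bGamma)=\CM(\bGamma)=0$, or $\FS\asymp1/(L\psi(L))$. If $w\geqslant0$, then
\begin{equation}\label{eq:lower}
\CM(\bGamma)\geqslant\FS B\big(\CI\log(B/L^{2+\varepsilon})-O(\log\log B)\big).
\end{equation}
\end{theorem}

The condition on $\gcd(\bGamma,L)$ is only a normalisation, since a common factor can be divided out of $\bx$, $L$ and $B$. If $w\geqslant0$ and $\CI\gg1$, the main term exceeds the error by a power of $B$ whenever $\FS\neq0$ and $L\leqslant B^{1/4-\delta}$, for any fixed $\delta>0$. For fixed $L$ we obtain the following sharpening of \cite[Theorems 1.1 and 1.2]{Huang}.

\begin{corollary}\label{cor:fixed}
Fix $L$ and let $m=O(B^2)$. There is a number $a_0\ll\log(2+\omega(m))$, independent of $B$, such that
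$$\CN(\bGamma)=\CI(w;0)\FS B\log B+a_0B+O\big(B^{\frac12+\vartheta+\varepsilon}+|m|^{\frac12}\log B\big).$$
\end{corollary}

On average over the classes the modulus can be much larger.

\begin{theorem}\label{thm:variance}
Uniformly in $m$ and $L\leqslant B$ with $\gcd(L,m)=O(1)$,
$$\sum_{\bGamma\in\CW_m(\BZ/L\BZ)}|\CN(\bGamma)-\CM(\bGamma)|^2\ll B^{1+\varepsilon}\min\Big(B^{2\vartheta},\,1+\frac{B^{1/2}}L\Big).$$
\end{theorem}

\begin{theorem}\label{thm:typical}
Fix $\delta>0$. Let $L\leqslant B^{1/2-\delta}$ and $\gcd(L,m)=O(1)$. Among the classes $\bGamma$ with $\FS\neq0$, the proportion satisfying
$$\big|\CN(\bGamma)-\CI\,\FS\,B\log(B/L)\big|\leqslant\delta\,\FS B\log B$$
tends to $1$ as $B\to\infty$, uniformly in $m$ and $L$.
\end{theorem}

The exponent $1/2$ is optimal, because for $L\geqslant B^{1/2+\delta}$ almost all classes contain no point of height $O(B)$. Note that $\log B$ has become $\log(B/L)$. For $L=B^\alpha$, a typical class receives only the fraction $1-\alpha$ of the average. The deficit is made up by the few classes that meet a line of small height.

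The exceptional classes cannot be dispensed with.

\begin{proposition}\label{prop:counter}
Let $F=x_2^2-x_1x_3$, let $L=m=\ell^2\leqslant B$, and let $\bGamma=(-1,0,0)$. Suppose that $w\geqslant0$, and that $w\geqslant1$ on $[-1,1]^3$. Then
$$\CN(\bGamma)\geqslant(B/L)^{1/2},\qquad\CM(\bGamma)\ll BL^{-2}\log B.$$
In particular the relation $\CN(\bGamma)\sim\CM(\bGamma)$ fails for $L\geqslant B^{1/3+\delta}$.
\end{proposition}

\subsection*{Brief history}
For fixed $m$, the order $B\log B$ was observed by Duke--Rudnick--Sarnak \cite{DRS}, and the leading term was established by Oh--Shah \cite{OS}. See Xu--Zhang \cite{XZ} for number fields. Kelmer--Kontorovich \cite{KK} obtained a secondary term and a power saving, and Zhang \cite{Zhang} has recently done so over number fields. Hulse--K\i ral--Kuan--Lim \cite{HKKL} proved a square-root error for a smoothed count attached to $x_2^2-4x_1x_3$.

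For growing $m$, Kelmer--Kontorovich \cite{KK2} treat two particular forms, with a sharp cut-off, when $B\geqslant m^{3/2+2\vartheta+\varepsilon}$. Huang \cite{Huang} treats every $F$ and every fixed $L$ when $m=O(B^{2-\theta})$. The error there is $O(B(\log B)^{1983/1984})$, and the secondary term requires $\omega(m)=O(1)$. Baier \cite{Baier} counts the solutions of $x_1^2+x_2^2-x_3^2=n^2$ with $x_3$ of given parity and $|x_3|\ll M\leqslant n$, with error $O(n^{1+\vartheta+\varepsilon}M^{-1/2})$. At $M=n$ this is the exponent $\frac12+\vartheta$ of Theorem \ref{thm:main}.

Lifting and counting to a growing modulus on quadrics and other homogeneous varieties are studied in \cite{GN,Sardari,CHZ}. We know of no earlier asymptotic formula for the present quadrics in ranges of $L$ comparable to those above.

\subsection*{Methods and further comments}
A point of the quadric is a singular $2\times2$ matrix of trace $n\asymp|m|^{1/2}$. Writing it as a column times a row leads to matrices of determinant $n$ with congruence conditions. We apply Poisson summation along the lines of the quadric, and the zero frequency gives $\CM(\bGamma)$. The sum over lines in $a$ plays the role of the regularised Eisenstein series in \cite{KK}.

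For the other frequencies $h$, an elementary identity exchanges $h$ and $n$. The result is a Poincar\'e series of index $n$, evaluated at matrices of the small determinants $h$. We separate the series from these points by the Cauchy--Schwarz inequality and estimate the spacing of the points by counting. This strategy is due to Duke--Friedlander--Iwaniec \cite{DFI}, and it was developed for determinant equations by Grimmelt--Merikoski \cite{GM,GM2}. In \cite{GM} a large determinant $n$ costs a factor $n^\vartheta$, with a further loss if it is not coprime to the modulus. Here the exchange lets us use Weil's bound instead, much as it is used for a single large Fourier coefficient in \cite{ABL}. Consequently the exponents $1/4$ and $1/2$ do not depend on $\vartheta$. Theorem \ref{thm:variance} follows from the pointwise estimate at the squared height, a device familiar from Sarnak--Xue \cite{SX}.

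We do not decide whether every class obeys the asymptotic formula for $B^{1/4}\leqslant L\leqslant B^{1/3}$, nor whether Theorem \ref{thm:variance} holds when $\gcd(L,m)$ is large.

\subsection*{Notation and conventions}
Implied constants may depend on $F,w,\varepsilon,\delta$ and on the constants implied in the hypotheses, and in Corollary \ref{cor:fixed} on $L$. We put $\e(x):=\exp(2\pi ix)$. The functions $\tau,\omega,\mu,\phi$ have their usual meanings, $\bar t$ is a multiplicative inverse, and $d_q$ is the largest divisor of $d$ composed of primes dividing $q$.

The letters $u,v,y$ denote rows of length two, and $\binom vu$ is the matrix with rows $v,u$. Its determinant is $v\wedge u=vu^\perp$, where $(a,b)^\perp$ is the column $(b,-a)^{\mathrm t}$. The Euclidean norms of rows and matrices are $|\cdot|$ and $\|\cdot\|$. The content $\cont A$ is the greatest common divisor of the entries of $A$. A row or matrix is \emph{primitive modulo $q$} if it is non-zero modulo every prime dividing $q$.

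\section{Recap on Poincar\'e series}
In this section and the next, $n\geqslant1$ and $q$ is a positive multiple of $8$. Let $G:=\SL_2(\BR)$, $\widetilde G:=\GL_2^+(\BR)$, and
$$\rn(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\ra(Y):=\diag(Y^{1/2},Y^{-1/2}),\quad N:=\rn(\BR),\quad N_q:=\rn(q\BZ).$$
If an element of $G$ is written as $\binom{v+xu}u$ with $v$ orthogonal to $u$, then $\mathrm dx\dd u$ is a Haar measure. Hence
\begin{equation}\label{eq:vol}
\vol\Big\{\tbinom vu\in G:|v|\leqslant R_1,\ |u|\leqslant R_2\Big\}\leqslant4\pi R_1R_2.
\end{equation}
Let $\Gamma(q)$ be the principal congruence subgroup. Let $\mathsf R$ be the right regular representation on $L^2_0$, the orthogonal complement of the constants in $L^2(\Gamma(q)\backslash G)$.

We regard elements $\CD$ of the enveloping algebra both as distributions at the identity and as left-invariant differential operators. A real smooth function $k$ on $G$ is \emph{$T$-admissible} if it is supported on $\|g\|^2\leqslant T$ and $\CD*k*\CD'\ll_{\CD,\CD'}1$ for all $\CD,\CD'$. We always take $T\geqslant2$.

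\subsection{Three standard facts}
(F1) On $G$, and likewise on $\widetilde G$, the Dirac mass at the identity equals $\kappa_1*\CD_1+\kappa_2*\CD_2$ for suitable real $\kappa_i\in C_c^4$ and $\CD_i$ (Duflo--Labesse; see \cite[\S4]{Arthur}). Thus every smooth function $\Phi$ satisfies
\begin{equation}\label{eq:param}
\Phi(g)=\sum_{i=1,2}\int\kappa_i(g')(\CD_i\Phi)(gg')\dd g'.
\end{equation}

(F2) Let $\Delta:=1-\sum Z_i^2$, where $(Z_i)$ is a basis of $\mathfrak{sl}_2(\BR)$. There is an absolute integer $j$ such that, for smooth vectors $\Phi_1,\Phi_2\in L^2_0$ and uniformly in $q$,
$$\langle\mathsf R(g)\Phi_1,\Phi_2\rangle\ll\|g\|^{-1+2\vartheta+\varepsilon}\|\Delta^j\Phi_1\|\,\|\Delta^j\Phi_2\|.$$
See \cite[\S9.1]{Venkatesh}.

(F3) Conjugation by $\ra(q)$ identifies $\Gamma(q)$ with $\Gamma_0(q^2)\cap\Gamma_1(q)$. Parseval's formula holds on $L^2_0$ for a system of cusp forms and unitary Eisenstein series $\Phi$ of all weights \cite[\S4]{DFI2}. After this identification, each $\Phi$ may be taken to be a linear combination of the functions $\Phi^*(\ra(d)\,\cdot)$, $d\mid q^2$, for a single newform $\Phi^*$ \cite{Casselman,Young}. Therefore, for $l\geqslant1$,
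\begin{equation}\label{eq:fourier}
\frac1q\int_0^q\Phi(\rn(x)g)\e(-lx/q)\dd x=\rho_\Phi(l)\,l^{-1/2}W_\Phi(\ra(l)g),
\end{equation}
where $W_\Phi$ does not depend on $l$, and $\rho_\Phi$ is the Dirichlet convolution of a function supported on the divisors of $q^2$ with the Hecke eigenvalues $\lambda$ of $\Phi^*$. Both $\lambda(l)$ and its Dirichlet inverse are at most $\tau(l)l^\vartheta$ in absolute value. Inverting the convolution at the divisors of $\gcd(n,q^2)$ and substituting back gives
\begin{equation}\label{eq:hecke}
|\rho_\Phi(n)|\ll n^\varepsilon\sum_{l\mid\gcd(n,q^2)}(n/l)^\vartheta|\rho_\Phi(l)|.
\end{equation}

Facts (F2) and (F3) are needed only for the bounds that involve $\vartheta$.

\begin{lemma}\label{le:operator}
If $k$ is $T$-admissible, then $\mathsf R(k):=\int k(g)\mathsf R(g)\dd g$ has norm $O(T^{1/2+\vartheta+\varepsilon})$ on $L^2_0$.
\end{lemma}
\begin{proof}
The vectors $\Delta^j\Phi$ with $\Phi$ smooth are dense, and
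$$\langle\mathsf R(k)\Delta^j\Phi_1,\Delta^j\Phi_2\rangle=\langle\mathsf R(\Delta^j*k*\Delta^j)\Phi_1,\Phi_2\rangle.$$
By (F2) the norm is $\ll\int_{\|g\|^2\leqslant T}\|g\|^{-1+2\vartheta+\varepsilon}\dd g$. Now use \eqref{eq:vol}.
\end{proof}

\subsection{The norm of a Poincar\'e series}
\begin{proposition}\label{prop:poincare}
Let $Z>0$. Let $\varphi$ be a measurable function on $G$ with $|\varphi|\leqslant1$ and $\varphi(\rn(x)g)=\e(nx/q)\varphi(g)$, supported where the bottom row satisfies $Z/2\leqslant|u|^2\leqslant Z$. Then $P[\varphi](g):=\sum_{\gamma\in N_q\backslash\Gamma(q)}\varphi(\gamma g)$ lies in $L_0^2$, and
\begin{align}
\|P[\varphi]\|^2&\ll(n(1+Z))^\varepsilon qZ\big(1+Z^{1/2}q^{-3/2}\big),\label{eq:Pweil}\\
\|P[\varphi]\|^2&\ll(n(1+Z))^\varepsilon qZ\,n^{2\vartheta}\big(1+Z^{1/2}(nq)^{-1/2}\big).\label{eq:Ptheta}
\end{align}
\end{proposition}
\begin{proof}
The function $P[\varphi]$ is bounded and compactly supported on $\Gamma(q)\backslash G$. It has mean zero because $n\neq0$. Unfold its squared norm and sort $\gamma$ by its lower left entry $c$. The term $c=0$ is at most $\pi qZ$. For $c\neq0$ we have $\gamma=\rn(a/c)\mathrm w_c\rn(d/c)$ with $\mathrm w_c=\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)$, and the contribution is
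$$\sum_{\substack{a,d\bmod qc,\ a\equiv1\bmod q\\ ad\equiv1\bmod qc}}\e\Big(\frac{n(a+d)}{qc}\Big)\int_G\varphi(\mathrm w_cg)\overline{\varphi(g)}\dd g.$$
The integrand is supported on $|u|\leqslant Z^{1/2}$, $|v|\leqslant Z^{1/2}/|c|$. So the integral is $O(Z/|c|)$ by \eqref{eq:vol}, and it vanishes for $|c|>Z$.

Put $|c|=qr$ and $a=1+qb$. Since $a+\bar a-2\equiv q^2b^2\bar a$, the exponential sum has absolute value
$$q\,\bigg|\sum_{\substack{b\bmod r\\ \gcd(1+qb,r)=1}}\e\Big(\frac{nb^2\overline{(1+qb)}}r\Big)\bigg|\ll qr^{1/2+\varepsilon}\gcd(n,r)^{1/2}.$$
To see this bound, factor the sum over the prime powers $p^i\,\|\,r$. If $p\nmid q$, the factor is a root of unity times a Kloosterman sum, and Weil's bound \cite[Corollary 11.12]{IK} applies. Suppose that $p\mid q$. As $8\mid q$, the power series $b(1+qb)^{-1/2}$ converges on $\BZ_p$ and is congruent to $b$ modulo $p$ coefficientwise. It therefore permutes $\BZ/p^i\BZ$, and the factor is a quadratic Gauss sum. Summing over $r\leqslant Z/q$ proves \eqref{eq:Pweil}.

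For $l\mid n$ put $\varphi_l(g):=\varphi(\ra(l/n)g)$. This function satisfies the hypotheses with $(l,Zl/n)$ in place of $(n,Z)$. Unfolding and \eqref{eq:fourier} give
$$\langle P[\varphi_l],\Phi\rangle=q\,l^{1/2}\,\overline{\rho_\Phi(l)}\int_{N\backslash G}\varphi_1\overline{W_\Phi}.$$
Hence \eqref{eq:hecke} and Parseval's formula yield
$$\|P[\varphi]\|^2\ll n^\varepsilon\sum_{l\mid\gcd(n,q^2)}(n/l)^{1+2\vartheta}\|P[\varphi_l]\|^2.$$
Inserting \eqref{eq:Pweil} and using $l\leqslant q^2$ proves \eqref{eq:Ptheta}.
\end{proof}

\section{The determinant equation in residue classes}
The units $t$ modulo $q$ act on matrices modulo $q$ by $t\cdot\binom vu:=\binom{\bar tv}{tu}$. We call the orbits \emph{torus orbits}. Let $M_0=\binom{v_0}{u_0}$ be a matrix modulo $q$ with $\det M_0\equiv n$. Let $k$ be $T$-admissible, let $Y\geqslant1$ and $g\in G$, and put $U:=nT$. The function
\begin{equation}\label{eq:S}
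S(x):=\sum_{t\in(\BZ/q\BZ)^\times}\ \sum_{\substack{M\in\mathrm M_2(\BZ),\ \det M=n\\ M\equiv t\cdot M_0\bmod q}}k\big(n^{-1/2}\ra(Y)^{-1}\rn(x)Mg\big)
\end{equation}
is smooth and has period $q$. We prove two estimates for
$$E(M_0;g):=S(0)-\frac1q\int_0^qS(x)\dd x.$$

\begin{theorem}\label{thm:point}
Let $r\mid q$ with $q/r=O(1)$, and let $u_0,v_0$ be primitive modulo $r$. Assume that either
\begin{enumerate}
\item[(A)] $g=1$; or
\item[(B)] $M_0$ is diagonal modulo $r$ and $g\in N\ra(Y)$.
\end{enumerate}
Then $E(M_0;g)\ll(qU)^\varepsilon U^{1/2}\min(U^\vartheta,1+U^{1/4}/q)$.
\end{theorem}

\begin{theorem}\label{thm:square}
Assume $\gcd(n,q)=O(1)$. Let $M_0$ run over representatives of the torus orbits of determinant $n$ whose rows are primitive modulo $q$. Then
$$\sum_{M_0}|E(M_0;1)|^2\ll(qU)^\varepsilon U\min(U^{2\vartheta},1+U^{1/2}/q).$$
\end{theorem}

\subsection{Two counting lemmas}
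\begin{lemma}\label{le:factor}
Let $A$ be an integer matrix of content $e$ and determinant $h_1h_2$, with $h_i\geqslant1$. Up to $(A_2,A_1)\mapsto(A_2\gamma^{-1},\gamma A_1)$, $\gamma\in\SL_2(\BZ)$, there are $O(e^{1+\varepsilon})$ integral factorisations $A=A_2A_1$ with $\det A_i=h_i$.
\end{lemma}
\begin{proof}
A factorisation is determined by the subgroup $\BZ^2A_1/\BZ^2A$ of the group $\BZ^2/\BZ^2A\simeq\BZ/e\BZ\times\BZ/e'\BZ$. This subgroup has order $h_2$. It lies in the $h_2$-torsion, with index $j=\gcd(h_2,e)\gcd(h_2,e')/h_2\leqslant e$. A quotient of $\BZ^2$ has at most $\sum_{d\mid j}d$ subgroups of index $j$.
\end{proof}

\begin{lemma}\label{le:spacing}
Keep the hypotheses of Theorem \ref{thm:point} and let $H\geqslant1$. Consider the pairs of integer matrices $M_i=\binom{y_i}{u_i}$, $i=1,2$, such that $H\leqslant\det M_i<2H$, $g^{-1}M_2^{-1}M_1g=O(1)$, and
\begin{equation}\label{eq:link}
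u_i\equiv t_iu_0,\qquad\bar t_1\,v_0\wedge y_1\equiv\bar t_2\,v_0\wedge y_2\pmod r
\end{equation}
for some units $t_i$. They form $O((rH)^{2+\varepsilon}(1+HY/r)^2)$ orbits under left multiplication by $\Gamma(r)$.
\end{lemma}
\begin{proof}
Put $h_i:=\det M_i$, $A:=\adj(M_2)M_1$, $e:=\cont A$ and $b:=\gcd(h_1,h_2,r)$. Then $g^{-1}Ag=O(H)$. Both $e^2$ and $b^2$ divide $h_1h_2$, so $\lcm(b,e)\leqslant2H$. With $t:=t_1\bar t_2$, the conditions \eqref{eq:link} give $M_1-tM_2\equiv\binom{sv_0}0$ for some $s$. The first column of $\adj M_2$ is $u_2^\perp$. Hence
\begin{equation}\label{eq:order}
A\equiv th_2I+st_2X_0\pmod r,\qquad X_0:=u_0^\perp v_0.
\end{equation}

We first count the matrices $A$ with given $b$ and $e$. Write
$$\pi(A):=(A_{11}-A_{22},A_{12},A_{21}).$$
The matrix $X_0$ has rank one modulo every $p\mid r$, so $\pi(X_0)$ is primitive modulo $r$. By \eqref{eq:order}, the vector $z:=\pi(A)/e$ lies in the lattice $\BZ\pi(X_0)+r'\BZ^3$, where $r':=r/\gcd(e,r)$. Put $Z:=H/e\geqslant\frac12$. We claim that the number of possible $z$ is
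\begin{equation}\label{eq:zcount}
\ll Z(1+ZY/r')^2\leqslant Z(1+HY/r)^2.
\end{equation}

In case (A) we have $z=O(Z)$. The lattice has index $r'^2$, and the cross product of any two of its vectors is divisible by $r'$. Its successive minima therefore satisfy $\lambda_1\geqslant1$, $\lambda_1\lambda_2\geqslant r'$ and $\lambda_1\lambda_2\lambda_3\gg r'^2$. The count is $\ll1+Z+Z^2/r'+Z^3/r'^2$, as required.

In case (B), both $z_2$ and $z_3$ are divisible by $r'$. For $g=\rn(x)\ra(Y)$, the size condition gives
$$z_3\ll Z/Y,\qquad z_1-2xz_3\ll Z,\qquad z_2+xz_1-x^2z_3\ll ZY.$$
Choosing $z_3,z_1,z_2$ in this order proves \eqref{eq:zcount}.

Given $z$, the matrix $A$ is known up to adding a scalar. It is zero modulo $e$. Modulo $b$ it is a multiple of $X_0$ by \eqref{eq:order}, and $\pi(A)$ determines this multiple. As $\tr A\ll H$, there are $O(H/\lcm(b,e))$ choices for the scalar.

Given $A$, there are $O(H^\varepsilon)$ choices of $(h_1,h_2)$, and then $O(e^{1+\varepsilon})$ orbits of pairs under $\SL_2(\BZ)$ by Lemma \ref{le:factor}. Suppose that $(M_1,M_2)$ and $(\gamma M_1,\gamma M_2)$ both satisfy \eqref{eq:link}. The bottom rows of $M_i$ and $\gamma M_i$ are then proportional modulo $r$. So the lower left entry $c$ of $\gamma$ satisfies $r\mid ch_i$ for $i=1,2$, that is, $(r/b)\mid c$. This leaves at most $br^2$ choices of $\gamma$ modulo $r$. The total is
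$$\ll r^2H^{2+\varepsilon}\Big(1+\frac{HY}r\Big)^2\sum_{b\mid r}\sum_{e\leqslant2H}\frac{\gcd(b,e)}e,$$
and the double sum is $O((rH)^\varepsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}
Let $S_h:=q^{-1}\int_0^qS(x)\e(-hx/q)\dd x$. Since $k$ is real, $E(M_0;g)=2\Re\sum_{h\geqslant1}S_h$.

\subsubsection{Exchanging $h$ and $n$}
Put $f(M):=k(n^{-1/2}\ra(Y)^{-1}M)$. For $\binom yu\in\widetilde G$ define
$$\varphi_k\binom yu:=\int_\BR f\binom{v+xu}u\e\Big(\frac{(v+xu)\wedge y}q\Big)\dd x,$$
where $v$ is any real row with $v\wedge u=n$. For $g'\in G$ and $\lambda>0$, changes of variable give
\begin{equation}\label{eq:equiv}
\begin{gathered}
\varphi_k(\rn(x)M)=\e(nx/q)\varphi_k(M),\qquad\varphi_k(Mg')=\varphi_{k(\cdot\,g')}(M),\\
\varphi_k(\lambda M)=\lambda^{-2}\varphi_{k(\ra(\lambda^{-2})\,\cdot)}(M).
\end{gathered}
\end{equation}
Fix $t$ and a non-zero integer row $u\equiv tu_0$. Let $v_1$ be an integer lift of $\bar tv_0$, so that $v_1\wedge u\equiv n\bmod q$. We claim that
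\begin{equation}\label{eq:swap}
\sum_{\substack{v\bmod q\BZ u\\ v\equiv v_1\bmod q\\ v\wedge u=n}}\int_\BR f\Big(\tbinom{v+xu}ug\Big)\e\Big(\frac{-hx}q\Big)\dd x=\sum_{\substack{y\bmod\BZ u\\ y\wedge u=h}}\e\Big(\frac{-v_1\wedge y}q\Big)\varphi_k\Big(\tbinom yug\Big),
\end{equation}
where $v,y\in\BZ^2$. Let $j:=\cont u$. The left range has $j$ elements if $qj\mid n-v_1\wedge u$, and is empty otherwise. The right range has $j$ elements if $j\mid h$, and is empty otherwise. The shift $v\mapsto v+qu/j$ multiplies a term on the left by $\e(h/j)$. The shift $y\mapsto y+u/j$ multiplies a term on the right by $\e((n-v_1\wedge u)/(qj))$. So both sides vanish unless both divisibility conditions hold. If they do hold, every term on the left equals every term on the right, because $(v+xu)\wedge y=v\wedge y-hx$. This proves \eqref{eq:swap}.

By unfolding, the sum of the left side of \eqref{eq:swap} over $t$ and $u$ is $qS_h$. Letting $y$ run modulo $q\BZ u$ multiplies the right side by $q$. Therefore
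$$S_h=\frac1{q^2}\sum_{\substack{M\in\Gamma(q)\backslash\mathrm M_2(\BZ)\\ \det M=h}}\Psi(M)P_k(Mg),$$
where
$$P_k(M):=\sum_{\gamma\in N_q\backslash\Gamma(q)}\varphi_k(\gamma M),\qquad\Psi\binom yu:=\sum_{t:\,u\equiv tu_0\bmod q}\e\Big(\frac{-\bar t\,v_0\wedge y}q\Big).$$

Let $H\geqslant1$ be a power of $2$, and put $\xi:=HY/q$. Apply \eqref{eq:param} on $\widetilde G$. By \eqref{eq:equiv}, $\CD_iP_k=P_{k_i}$ with $k_i$ again $T$-admissible. So
\begin{equation}\label{eq:QP}
\sum_{H\leqslant h<2H}S_h=\frac1{q^2}\sum_{i=1,2}\int_{\Gamma(q)\backslash\widetilde G}Q_iP_{k_i},
\end{equation}
where
$$Q_i(g'):=\sum_{\substack{M\in\mathrm M_2(\BZ)\\ H\leqslant\det M<2H}}\Psi(M)\kappa_i(g^{-1}M^{-1}g').$$
The function $Q_i$ is supported on $\det g'\asymp H$.

\subsubsection{The norm of $Q_i$}
Regard $Q_i$ as a sum over pairs $(M,t)$, and put $s(M,t):=\bar t\,v_0\wedge y$. For a unit $d$ modulo $q$, choose $\sigma\in\SL_2(\BZ)$ congruent to $\diag(d,\bar d)$. Then $Q_i(\sigma\,\cdot)$ has the same norm as $Q_i$. The substitution $(M,t)\mapsto(\sigma M,\bar dt)$ shows that it is the same sum with the phases $\e(-d^2s(M,t)/q)$.

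We average the squared norm over $d$. Each residue has at most $2^{\omega(q)+1}$ unit square roots. By positivity we may thus replace $d^2$ by a variable running over all residues, at the cost of a factor $O(q^\varepsilon)$. Orthogonality leaves only the terms with $s(M_1,t_1)\equiv s(M_2,t_2)\bmod q$.

After unfolding, each $\Gamma(q)$-orbit of such terms contributes $O(1)$, and contributes nothing unless $g^{-1}M_2^{-1}M_1g=O(1)$. Each $t_j$ is determined modulo $r$ by $M_j$, and $[\Gamma(r):\Gamma(q)]=O(1)$. Lemma \ref{le:spacing} now gives
\begin{equation}\label{eq:Qnorm}
\|Q_i\|\ll(qH)^{1+\varepsilon}(1+\xi).
\end{equation}

\subsubsection{The norm of $P_k$}
For real $h\asymp H$, let $P_{k,h}(g'):=P_k(h^{1/2}g')$, $g'\in G$. We show that every $T$-admissible $k$ satisfies
\begin{equation}\label{eq:Pnorm}
\|P_{k,h}\|\ll U^\varepsilon\Big(\frac{qUY}H\Big)^{1/2}(1+\xi)^{-4}\min\Big(U^\vartheta,1+\frac{U^{1/4}}{q\xi^{1/4}}\Big).
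\end{equation}
The integrand defining $\varphi_k$ is supported on $|v+xu|^2\leqslant UY$ and $U/(YT^2)\leqslant|u|^2\leqslant U/Y$. Each derivative of $f$ in $x$ gains a factor $Y^{-1}$. Integrating by parts up to four times gives
$$\varphi_k\binom yu\ll\frac{(UY)^{1/2}}{|u|}(1+\xi)^{-4}\qquad\text{when }y\wedge u=h.$$
Cut $\varphi_k(h^{1/2}\,\cdot)$ into $O(\log T)$ pieces supported as in Proposition \ref{prop:poincare}. Each has $Z\ll U/(YH)$ and size $O((UY/(HZ))^{1/2}(1+\xi)^{-4})$. Then \eqref{eq:Pweil} gives the second bound in \eqref{eq:Pnorm}.

For the first bound, use (F1) on $G$ to write $k$ as a sum of two convolutions $\kappa*k'$, with $\kappa\in C_c^4(G)$ fixed and $k'$ a $T$-admissible function. The function $\check k'(g'):=k'(g'^{-1})$ is also $T$-admissible, and $P_{\kappa*k',h}=\mathsf R(\check k')P_{\kappa,h}$ by \eqref{eq:equiv}. The preceding paragraph applies to $\kappa$ with $T=O(1)$, so that $Z\ll n$. Using \eqref{eq:Ptheta} in place of \eqref{eq:Pweil} gives
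$$\|P_{\kappa,h}\|\ll n^{\vartheta+\varepsilon}(qnY/H)^{1/2}(1+\xi)^{-4}.$$
Lemma \ref{le:operator} completes the proof of \eqref{eq:Pnorm}.

Finally, the Cauchy--Schwarz inequality in \eqref{eq:QP}, with \eqref{eq:Qnorm} and \eqref{eq:Pnorm}, gives
$$\sum_{H\leqslant h<2H}S_h\ll(qUH)^\varepsilon U^{1/2}\frac{\xi^{1/2}}{(1+\xi)^3}\min\Big(U^\vartheta,1+\frac{U^{1/4}}{q\xi^{1/4}}\Big).$$
Since $H\leqslant q\xi$, summing over $H$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:square}}
We need one more elementary fact.

\begin{lemma}\label{le:coset}
Two integer matrices of content $1$ and the same positive determinant which are congruent modulo $q$ lie in the same double coset of $\Gamma(q)$.
\end{lemma}
\begin{proof}
As $\Gamma(q)$ is normal in $\SL_2(\BZ)$, we may assume that one of them is $\diag(1,l)$. Call the other $A$. The column $A(1,qx)^{\mathrm t}$ is congruent to $(1,0)^{\mathrm t}$ modulo $q$. For each prime $p\nmid q$, it vanishes modulo $p$ for at most one residue $x$, and for none if $p\nmid l$. So it is primitive for some $x\in\BZ$, and it is then the first column of an element of $\Gamma(q)$. Hence the double coset of $A$ contains a matrix $\left(\begin{smallmatrix}1&b\\0&l\end{smallmatrix}\right)$ with $q\mid b$. Multiply it on the right by $\rn(-b)$.
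\end{proof}

We have $E(M_0;\gamma g)=E(M_0\gamma;g)$ for $\gamma\in\SL_2(\BZ)$, and differentiation in $g$ preserves admissibility. By \eqref{eq:param}, it suffices to bound
$$V:=\int_{\SL_2(\BZ)\backslash G}\sum_{M_0}|E(M_0;g)|^2\dd g.$$
Let $\nu$ be the Dirac mass at $0$ minus the uniform probability measure on $[0,q]$. Expanding the square and unfolding gives
\begin{equation}\label{eq:V}
V=\iint\sum_{\det A=n^2}b(A)K\big(n^{-1}\ra(Y)^{-1}\rn(x_1)A\,\rn(-x_2)\ra(Y)\big)\dd\nu(x_1)\dd\nu(x_2).
\end{equation}
Here $K(g'):=\int_Gk(g'g)k(g)\dd g$. The weight $b(A)$ counts, modulo right multiplication by $\SL_2(\BZ)$, the factorisations $A=M_1\adj(M_2)$ in which $M_1,M_2$ have determinant $n$, have rows primitive modulo $q$, and lie in the same torus orbit.

The function $K$ is supported on $\|g'\|\leqslant T$. It and its left and right derivatives are $O(T/\|g'\|)$. Indeed, they are bounded by a constant times the volume of $\{g:\|g\|^2,\|g'g\|^2\leqslant T\}$. By the Cartan decomposition we may take $g'$ diagonal in this volume, and then \eqref{eq:vol} applies. A smooth dyadic partition gives
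$$K=\sum_{T'\ll T^2}TT'^{-1/2}k_{T'},\qquad\text{with each }k_{T'}\text{ being }T'\text{-admissible}.$$

The weight $b$ has three properties. First, $b(A)\ll(\cont A)^{1+\varepsilon}$ by Lemma \ref{le:factor}. Secondly, $b(A)=0$ unless $A\equiv t\cdot nI\bmod q$ for some $t$. Thirdly, $b$ is invariant on both sides under the elements of $\SL_2(\BZ)$ that are diagonal modulo $q$.

For $e\mid n$ we define a function $b_e$ on matrices modulo $q$. Its value is $b(eA')$ if the argument has a lift $A'$ of content $1$ and determinant $(n/e)^2$, and is $0$ otherwise. By Lemma \ref{le:coset} it is well defined, and it is constant on torus orbits. M\"obius inversion gives
$$b(A)=\sum_{\substack{ej\mid\cont A\\ \gcd(j,q)=1}}\mu(j)b_e(A/e).$$

Fix $e$ and $j$, so that $ej\mid n$, and write $A=ejA'$. Put $r:=q/\gcd(n,q)$. If $b_e(jA')\neq0$, then $A'$ is primitive modulo $q$ and $A'\equiv t\cdot(n/ej)I\bmod r$ for some $t$. In particular $n/ej$ is then a unit modulo $r$. So $b_e(jA')$ is a linear combination, with coefficients $O(e^{1+\varepsilon})$, of $O(1)$ weights $\#\{t:A'\equiv t\cdot M_0'\bmod q\}$ in which $M_0'$ is a unit scalar modulo $r$.

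For each of these weights, and for fixed $x_2$ and $T'$, the integral over $x_1$ in \eqref{eq:V} is covered by case (B) of Theorem \ref{thm:point}. The determinant is $(n/ej)^2$, and $U$ is replaced by $U':=(n/ej)^2T'\ll U^2$. The contribution is
$$\ll(qU)^\varepsilon\,eTT'^{-1/2}U'^{1/2}\min(U^{2\vartheta},1+U^{1/2}/q).$$
We have $eTT'^{-1/2}U'^{1/2}\leqslant U$, and there are $O(U^\varepsilon)$ triples $(e,j,T')$. This proves the theorem. \qed

\section{Lines on the quadric and the secondary term}
From now on $\gcd(\bGamma,L)=O(1)$. This is automatic when $\gcd(L,m)=O(1)$, since $\gcd(\bGamma,L)$ divides $m$.

\subsection{The matrix model}
By the Hasse--Minkowski theorem, $F$ represents $m$ over $\BQ$. The orthogonal complement of a representing vector is a hyperbolic plane, because $-m\Delta_F$ is a square. So $F$ is isotropic, and hence similar to $-\det$ on $\mathfrak{sl}_2(\BQ)$. We fix, depending only on $F$, a linear injection $\iota:\BZ^3\to\mathfrak{sl}_2(\BZ)$, an integer $c_F$, and a positive multiple $D$ of $8$, such that
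$$-\det\iota(\bx)=c_FF(\bx),\qquad D\,\mathfrak{sl}_2(\BZ)\subset\iota(\BZ^3).$$
Comparing determinants shows that $-c_F\Delta_F$ is a square, and therefore so is $c_Fm$. Put
$$n:=2\sqrt{c_Fm},\qquad q:=DL,\qquad\eta:=n/B.$$

Let $\CY_n$ be the scheme of $2\times2$ matrices of trace $n$ and determinant $0$. Let $\CX^\pm$ be the set of reductions modulo $q$ of the matrices $\frac n2I\pm\iota(\bx)$ with $\bx\in\BZ^3$, $\bx\equiv\bGamma\bmod L$. We have $q\,\mathfrak{sl}_2(\BZ)\subset L\iota(\BZ^3)$. Hence, for either sign, $\bx\mapsto\frac n2I\pm\iota(\bx)$ is a bijection from the integral points in the class $\bGamma$ to the $X\in\CY_n(\BZ)$ that reduce into $\CX^\pm$. For the same reason, distinct classes $\bGamma$ give disjoint sets $\CX^\pm$.

Clearly $\#\CX^\pm\leqslant D^3$. A common divisor of $q$ and $\frac n2I\pm\iota(\bx)$ divides $2\iota(\bx)$, hence $2D\bx$, hence $2D\gcd(\bGamma,L)$. Thus
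\begin{equation}\label{eq:gcdX}
\gcd(X,q)=O(1)\qquad\text{for }X\in\CX^\pm.
\end{equation}

Put $w^\pm(X):=w(\pm\iota^{-1}(X-\frac12\tr(X)I))$. On singular matrices this function has bounded support. We may therefore assume $\eta\ll1$, since otherwise $\CN(\bGamma)$ and all the real integrals below vanish. We drop the sign when it plays no role.

\subsection{The definition of $a$}
Every $X\in\CY_n(\BZ)$ is $u^\perp v$, where $u$ is primitive and unique up to sign, and $v\wedge u=n$. For fixed $u$ the row $v$ runs over a coset of $\BZ u$, and we call the resulting set the \emph{line of $u$}. The same description holds over $\BZ_p$. In the chart $u=(z,1)$, $v=(n+zx,x)$, the Leray form $\mathrm dX_{11}\dd X_{12}/X_{12}$ is $\pm\mathrm dz\dd x$, and the other chart is symmetric.

Consequently $\CY_n(\BZ_p)$ is a $\BZ_p$-bundle over $\mathbb P^1(\BZ_p)$, and its Leray measure $\tau_p$ is uniform, of mass $1+1/p$. The measure $\tau_f:=\prod_p(1-1/p)\tau_p$ has mass $6/\pi^2$. The real singular matrices of trace $\eta$ are
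$$X_\eta(\theta,s):=(\cos\theta,\sin\theta)^\perp\big(\eta(\sin\theta,-\cos\theta)+s(\cos\theta,\sin\theta)\big),\quad\theta\in\BR/\pi\BZ,\ s\in\BR.$$
They have norm $\sqrt{\eta^2+s^2}$, and the Leray measure is $\mathrm d\theta\dd s$. Put
$$\beta(\theta):=\int_\BR w^\pm(X_\eta(\theta,s))\dd s,$$
and write $\CX$ also for its preimage in $\CY_n(\widehat\BZ)$. The Leray forms of the two models differ by a rational factor depending only on $\iota$ and $c_F$. So $\FS\asymp\tau_f(\CX)$, and the product formula gives, for either sign,
\begin{equation}\label{eq:IS}
\CI\,\FS=\tau_f(\CX)\int_0^\pi\beta(\theta)\dd\theta.
\end{equation}

Let $\varrho(u)$ be the proportion of the points on the line of $u$ that lie in $\CX$, and let $\theta_u$ be the argument of $u$. A star restricts a sum to primitive $u\in\BZ^2$. For each sign we set
$$\CK^\pm:=\lim_{R\to\infty}\Big(\frac12\sideset{}{^*}\sum_{|u|\leqslant R}\frac{\varrho(u)\beta(\theta_u)}{|u|^2}-\CI\,\FS\log R\Big).$$
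Then we define $a:=a^++a^-$, where
\begin{equation}\label{eq:a}
a^\pm:=\CK^\pm+\frac12\int_{\CX^\pm}\int_0^\pi\int_\BR w^\pm(X_\eta(\theta,s))\log\frac{\sqrt{\eta^2+s^2}}{\cont X}\dd s\dd\theta\dd\tau_f(X).
\end{equation}

\subsection{The size of the secondary term}
For $d\mid n$, let $\FC_d$ be a set of representatives of the torus orbits of those $M_0=\binom{v_0}{u_0}$ modulo $q$ which have primitive rows and satisfy $\det M_0\equiv n/d$ and $du_0^\perp v_0\in\CX$. Such an orbit is determined by $u_0^\perp v_0$. By \eqref{eq:gcdX},
\begin{equation}\label{eq:Cd}
\#\FC_d=O(1),\qquad\text{and }\FC_d=\varnothing\text{ unless }\gcd(d,q)=O(1).
\end{equation}
Let $\Lambda(M_0):=\BZ u_0+q\BZ^2$, and let $\lambda(M_0)$ be the length of its shortest non-zero vector.

\begin{lemma}\label{le:lattice}
Let $\Lambda=\Lambda(M_0)$ and $\lambda=\lambda(M_0)$, and let $\alpha\in C^1(\BR/\pi\BZ)$. There is a constant $C(\Lambda,\alpha)$ such that, for all $R>0$,
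$$\frac12\sideset{}{^*}\sum_{u\in\Lambda,\ |u|\leqslant R}\frac{\alpha(\theta_u)}{|u|^2}=\frac{6\log R}{\pi^2\psi(q)}\int_0^\pi\alpha+C(\Lambda,\alpha)+O\Big(\|\alpha\|_{C^1}\frac{\tau(q)\log(2+R)}{\lambda R}\Big).$$
\end{lemma}
\begin{proof}
For square-free $j$, the lattice $\Lambda\cap j\BZ^2$ has index $qj^2/\gcd(j,q)$. It is contained in $j'\Lambda$, where $j':=j/\gcd(j,q)$. So the number of its non-zero points in a sector of radius $R$ is the area divided by the index, up to an error $O(\min(x,x^2))$ with $x=R/(j'\lambda)$. By M\"obius inversion, the number of primitive $u\in\Lambda$ in the sector is $6/(\pi^2\psi(q))$ times the area, up to $O(\tau(q)\lambda^{-1}R\log(2+R))$. Partial summation, first in $\theta_u$ and then in $|u|$, gives the lemma.
\end{proof}

For $dj\mid n$ with $\gcd(j,q)=1$, let
$$\CX_{d,j}:=\{X\in\CX:\ dj\mid X,\ X/d\text{ is primitive modulo }q\}.$$
Its proportion on the line of $u$ and its measure are
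\begin{equation}\label{eq:rhodj}
\varrho_{d,j}(u)=\frac{\#\{M_0\in\FC_d:u\in\Lambda(M_0)\}}{qdj},\qquad\tau_f(\CX_{d,j})=\frac{6\,\#\FC_d}{\pi^2qdj\,\psi(q)}.
\end{equation}
Indeed, the points $X=dj\,u^\perp v$ with $v$ integral make up a proportion $1/(dj)$ of the line. Such a point lies in $\CX_{d,j}$ exactly when $\binom v{ju}$ is in the torus orbit of some $M_0\in\FC_d$. This requires $u\in\Lambda(M_0)$, and then selects one in $q$ of the rows $v$. The second formula follows since $\#\mathbb P^1(\BZ/q\BZ)=\psi(q)$.

\begin{proposition}\label{prop:size}
The limits $\CK^\pm$ exist. For all $R>0$,
\begin{equation}\label{eq:K}
\CK^\pm=\frac12\sideset{}{^*}\sum_{|u|\leqslant R}\frac{\varrho(u)\beta(\theta_u)}{|u|^2}-\CI\,\FS\log R+O\Big(\|\beta\|_{C^1}\frac{\tau(q)\log(2+R)}{qR}\,\Theta\Big),
\end{equation}
where $\|\beta\|_{C^1}\ll1$ and $\Theta:=\sum_{d\mid n_q}d^{-1}\sum_{M_0\in\FC_d}\lambda(M_0)^{-1}\ll1$. Moreover $\varrho(u)\ll1/L$, and
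\begin{equation}\label{eq:asize}
a=\CK^++\CK^-+O\big(\FS\log(2+\omega(m))\big).
\end{equation}
Either $\FS\asymp1/(L\psi(L))$, or $\FS=\CN(\bGamma)=\CM(\bGamma)=0$.
\end{proposition}
\begin{proof}
The set $\CX$ is the disjoint union of the $\CX_{d,1}$ with $d\mid n_q$. By \eqref{eq:Cd}, the $d$ that occur have bounded prime factors, so $\sum_{d\mid n_q}\#\FC_d\log(2d)/d\ll1$. Now \eqref{eq:IS}, \eqref{eq:rhodj} and Lemma \ref{le:lattice} give \eqref{eq:K}, the bounds for $\Theta$ and $\varrho$, and $\tau_f(\CX)\ll1/(q\psi(q))$.

Membership of $\CX$ depends only on the two bundle coordinates modulo $q$. So the subset $\CX$ of $\CY_n(\widehat\BZ)$ either is empty or has measure at least $6/(\pi^2q\psi(q))$. This proves the last assertion. Finally, \eqref{eq:rhodj} gives
$$\int_\CX\log\cont X\dd\tau_f=\sum_{d\mid n_q}\tau_f(\CX_{d,1})\Big(\log d+\sum_{p^i\mid n,\ p\nmid q}\frac{\log p}{p^i}\Big)\ll\FS\log(2+\omega(m)),$$
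which implies \eqref{eq:asize}.
\end{proof}

\section{Proof of the main theorems}

\subsection{Reduction to the determinant equation}
Put $\mu_q(d):=\mu(d/d_q)$. For every $c\geqslant1$,
\begin{equation}\label{eq:mobius}
\sum_{\substack{dj\mid c\\ \gcd(c/d,q)=1}}\mu_q(d)=1,\qquad\sum_{\substack{dj\mid c\\ \gcd(c/d,q)=1}}\mu_q(d)\log(dj^2)=\log c.
\end{equation}
The first identity is $\mu*\tau=1$ at $c/c_q$. The second follows from it on pairing $j$ with $c/(dj)$.

A matrix $X\in\CY_n(\BZ)$ of content $c$ has $2\tau(c/d)$ representations $X=du^\perp v$ for each $d\mid c$. The rows $u,v$ are both primitive modulo $q$ exactly when $\gcd(c/d,q)=1$. So \eqref{eq:mobius} gives
$$\CN(\bGamma)=\frac12\sum_{d\mid n}\mu_q(d)\sum_{M_0\in\FC_d}\ \sum_{\binom vu}w^+\Big(\frac{du^\perp v}B\Big),$$
where $\binom vu$ runs over the integer matrices of determinant $n/d$ in the torus orbit of $M_0$.

Fix a smooth function $\varpi$ on $(0,\infty)$ which vanishes on $(0,\frac12]$ and satisfies $\varpi(x)+\varpi(1/x)=1$. Let $\CN^+$ be the sum above with the extra factor $\varpi(|v|/|u|)$. The substitution $(v,u)\mapsto(u,-v)$ sends $X$ to $nI-X$. It turns the complementary sum into the analogous sum $\CN^-$ for the other sign. Thus $\CN(\bGamma)=\CN^++\CN^-$.

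Put $\varpi_0(x):=\varpi(x)-\varpi(x/2)$, so that $\varpi(x)=\sum_{Y=1,2,4,\dots}\varpi_0(x/Y)$. Define on $G$
$$k\binom vu:=w^\pm(\eta u^\perp v)\,\varpi_0(|v|/|u|).$$
On its support $|u|\asymp|v|\ll\eta^{-1/2}$. Left and right derivatives are linear vector fields in the matrix entries, so $k$ is $T$-admissible with $T\asymp1/\eta$. We obtain
$$\CN^\pm=\frac12\sum_{d\mid n}\mu_q(d)\sum_{M_0\in\FC_d}\sum_YS(0),$$
where $S$ is the sum \eqref{eq:S} with $g=1$ and with $n/d$ in place of $n$. In particular $U\ll B$. Only $Y\ll B$ occur, because $|u|\geqslant1$ for a non-zero integer row. Separating the mean of $S$ gives
\begin{equation}\label{eq:split}
\CN^\pm=\CN_0^\pm+\frac12\sum_{d\mid n}\mu_q(d)\sum_{Y\ll B}\sum_{M_0\in\FC_d}E(M_0;1).
\end{equation}

\subsection{The contribution from $h=0$}
\begin{proposition}\label{prop:zero}
For $L\leqslant B$ we have $\CN_0^++\CN_0^-=\CM(\bGamma)+O(B^{1/2+\varepsilon}/L)$.
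\end{proposition}
\begin{proof}
Unfold the mean of $S$ and sum over $Y$. Write the bottom row as $ju$, with $u\in\Lambda(M_0)$ primitive and $\gcd(j,q)=1$. As in \eqref{eq:swap}, there are $j$ classes of top rows if $j\mid n/d$, and none otherwise. Parametrise each line by $d(ju)^\perp(v+xju)=BX_\eta(\theta_u,s)$, so that $B\dd s=dj^2|u|^2\dd x$. By \eqref{eq:rhodj},
$$\CN_0^\pm=B\sum_{\substack{dj\mid n\\ \gcd(j,q)=1}}\mu_q(d)\int_\BR\frac12\sideset{}{^*}\sum_u\frac{\varrho_{d,j}(u)}{|u|^2}w^\pm(X_\eta(\theta_u,s))\,\varpi\Big(\frac{R^2}{|u|^2}\Big)\dd s,$$
where $R^2:=B\sqrt{\eta^2+s^2}/(dj^2)$.

The weight $\varpi(R^2/|u|^2)$ is the integral of the sharp cut-offs $|u|\leqslant R/\sqrt x$ against $\varpi'(x)\dd x$, for $\frac12\leqslant x\leqslant2$. We have $\int\varpi'=1$, and $\int\varpi'(x)\log x\dd x=0$ by symmetry. So Lemma \ref{le:lattice} holds unchanged with this weight. Its error term contributes
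$$\ll B^{1+\varepsilon}\sum_{dj\mid n}\frac1{qdj}\int_{|s|\ll1}\frac{d^{1/2}j}{(B|s|)^{1/2}}\dd s\ll\frac{B^{1/2+\varepsilon}}L.$$
The constants $C(\Lambda,\alpha)$ contribute $B\CK^\pm$, because $\sum_{d,j}\mu_q(d)\varrho_{d,j}=\varrho$ by \eqref{eq:mobius}. The logarithmic terms contribute
$$\frac B2\int_0^\pi\int_\BR w^\pm(X_\eta(\theta,s))\sum_{d,j}\mu_q(d)\tau_f(\CX_{d,j})\log\frac{B\sqrt{\eta^2+s^2}}{dj^2}\dd s\dd\theta.$$
By \eqref{eq:mobius}, the inner sum equals $\int_\CX\log(B\sqrt{\eta^2+s^2}/\cont X)\dd\tau_f$. In view of \eqref{eq:IS} and \eqref{eq:a}, the main terms add up to $\frac12\CI\,\FS B\log B+a^\pm B$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
By \eqref{eq:Cd}, the triple sum in \eqref{eq:split} has $O(B^\varepsilon)$ terms. We bound each by case (A) of Theorem \ref{thm:point} with $r=q$. Together with Proposition \ref{prop:zero} this gives the asymptotic formula. The assertion on $\FS$ is part of Proposition \ref{prop:size}.

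Suppose that $w\geqslant0$ and $\FS\neq0$. Take $R=L^{1+\varepsilon/2}$ in \eqref{eq:K}. The sum there is non-negative and the error is $O(\FS)$. Then \eqref{eq:asize} gives \eqref{eq:lower}. \qed

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Define $a_0$ like $a$, with $\eta$ replaced by $0$ and $\CI$ by $\CI(w;0)$. Formula \eqref{eq:IS} persists by continuity. Since $L$ is fixed, \eqref{eq:K} with $R=1$ shows that $\CK^\pm$ is a linear functional of $\beta$ of size $O(\|\beta\|_{C^1})$. Hence $a_0\ll\log(2+\omega(m))$ by \eqref{eq:asize}.

Replacing $\eta$ by $0$ changes $\beta$ by $O(\eta)$ in $C^1$, and $\int_\BR\log(1+\eta^2/s^2)\dd s\ll\eta$. So $\CM(\bGamma)$ changes by $O(\eta B\log B)=O(|m|^{1/2}\log B)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:variance}}
The sum of $\FS$ over all $\bGamma$ is the singular series for $L=1$, which is $\asymp1$. So there are $\asymp L\psi(L)$ classes with $\FS\neq0$, and the error in Proposition \ref{prop:zero} contributes $O(B^{1+\varepsilon})$.

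Apply the Cauchy--Schwarz inequality to the $O(B^\varepsilon)$ terms in \eqref{eq:split}, and sum over $\bGamma$. For a fixed sign and fixed $d$, distinct classes give disjoint sets of torus orbits. Also $\gcd(n/d,q)\leqslant\gcd(4c_Fm,DL)=O(1)$. Theorem \ref{thm:square} gives the required bound. \qed

\subsection{Completion of the proof of Theorem \ref{thm:typical}}
By Theorem \ref{thm:variance} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
\sum_{\bGamma}|\CN(\bGamma)-\CM(\bGamma)|\ll B^\varepsilon\big(LB^{1/2}+L^{1/2}B^{3/4}\big)\ll B^{1-\delta/3}.
\end{equation}
It remains to find the typical value of $a$. Fix a small $\kappa>0$ and put $Z:=B^\kappa$. Discard the classes for which $\varrho(u)\neq0$ for some sign and some $|u|\leqslant L^{1/2}/Z$. Each line meets at most $q$ classes, so we discard $O(L^2/Z^2)$ classes.

For the remaining classes, \eqref{eq:K} with $R=L^{1/2}Z$ gives
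\begin{equation}\label{eq:Ktyp}
\CK^\pm+\frac12\CI\,\FS\log L\ll\FS\log Z+\sideset{}{^*}\sum_{L^{1/2}/Z<|u|\leqslant L^{1/2}Z}\frac{\varrho(u)}{|u|^2}+\frac{\tau(q)\log B}{L^{3/2}Z}\,\Theta.
\end{equation}
We sum this over $\bGamma$. We have $\sum_{\bGamma}\FS\ll1$ and $\sum_{\bGamma}\varrho(u)\leqslant1$. For each $d$, a given lattice $\Lambda(M_0)$ arises from $q$ torus orbits. It has a non-zero vector of length $O(q^{1/2})$, and a given $u$ lies in at most $\psi(\gcd(u,q))$ such lattices. Hence
$$\sum_{\bGamma}\Theta\ll\tau(n)\,q\sum_{0<|u|\ll q^{1/2}}\frac{\psi(\gcd(u,q))}{|u|}\ll B^\varepsilon L^{3/2}.$$
Combining this with \eqref{eq:asize}, \eqref{eq:L1} and \eqref{eq:Ktyp}, we find that
$$\sum_{\bGamma\text{ not discarded}}\big|\CN(\bGamma)-\CI\,\FS B\log(B/L)\big|\ll\kappa B\log B$$
for $B\geqslant B_0(\kappa)$, with an implied constant independent of $\kappa$. A class with $\FS\neq0$ that violates the inequality of the theorem contributes $\gg B\log B/(L\psi(L))$ to this sum. Such classes therefore form a proportion $O(\kappa+Z^{-2})$. As $\kappa$ is arbitrary, the theorem follows. \qed

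\appendix
\section{A class containing a parabola}
We prove Proposition \ref{prop:counter}. For $j\in\BZ$, the point
$$(\ell^2j^2-1,\ \ell^2j,\ \ell^2)$$
satisfies $x_2^2-x_1x_3=\ell^2$ and is congruent to $(-1,0,0)$ modulo $L=\ell^2$. It lies in $[-B,B]^3$ when $|j|\leqslant(B/L)^{1/2}$. This gives the lower bound for $\CN(\bGamma)$.

For the main term, take $\iota(\bx)=\left(\begin{smallmatrix}x_2&x_1\\-x_3&-x_2\end{smallmatrix}\right)$, so that $n=2\ell$. Every matrix in $\CX^\pm$ is congruent to $\left(\begin{smallmatrix}\ell&\mp1\\0&\ell\end{smallmatrix}\right)$ modulo $L$. Since $uX=0$ on the line of $u$, the function $\varrho$ is supported on the lattice
$$\{(b,c)\in\BZ^2:\ b\equiv\pm\ell c\bmod\ell^2\}.$$
Its non-zero vectors have length at least $\ell$. So the sum of $|u|^{-2}$ over those with $|u|\leqslant B^2$ is $O(L^{-1}\log B)$. Proposition \ref{prop:size} with $R=B^2$ now gives $a\ll L^{-2}\log B$ and $\FS\ll L^{-2}$. Hence $\CM(\bGamma)\ll BL^{-2}\log B$. \qed

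\begin{thebibliography}{99}
\bibitem{Arthur} J. Arthur, A trace formula for reductive groups I: terms associated to classes in $G(\BQ)$. \emph{Duke Math. J.} \textbf{45} (1978), 911--952.
\bibitem{ABL} E. Assing, V. Blomer and J. Li, Uniform Titchmarsh divisor problems. \emph{Adv. Math.} \textbf{393} (2021), 108076.
\bibitem{Baier} S. Baier, Solutions of $x_1^2+x_2^2-x_3^2=D$ with small $x_3$: a spectral approach. arXiv:2610.15706.
\bibitem{CHZ} Y. Cao, Z. Huang and R. Zhang, Effective equidistribution, arithmetic purity of strong approximation, and geometric sieve for affine quadrics. arXiv:2509.23320.
\bibitem{Casselman} W. Casselman, On some results of Atkin and Lehner. \emph{Math. Ann.} \textbf{201} (1973), 301--314.
\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, Equidistribution of roots of a quadratic congruence to prime moduli. \emph{Ann. of Math.} \textbf{141} (1995), 423--441.
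\bibitem{DFI2} W. Duke, J. Friedlander and H. Iwaniec, The subconvexity problem for Artin $L$-functions. \emph{Invent. Math.} \textbf{149} (2002), 489--577.
\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, Density of integer points on affine homogeneous varieties. \emph{Duke Math. J.} \textbf{71} (1993), 143--179.
\bibitem{GN} A. Gorodnik and A. Nevo, Lifting, restricting and sifting integral points on affine homogeneous varieties. \emph{Compositio Math.} \textbf{148} (2012), 1695--1716.
\bibitem{GM} L. Grimmelt and J. Merikoski, Twisted correlations of the divisor function via discrete averages of $\SL_2(\BR)$ Poincar\'e series. arXiv:2404.08502.
\bibitem{GM2} L. Grimmelt and J. Merikoski, Weighted averages of $\SL_2(\BR)$ automorphic kernel, Part I: non-oscillatory functions. arXiv:2505.00489.
\bibitem{Huang} Z. Huang, Quantitative strong approximation for ternary quadratic forms I. arXiv:2412.03350.
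\bibitem{HKKL} T. Hulse, E. M. K\i ral, C. I. Kuan and L.-M. Lim, Counting square discriminants. \emph{J. Number Theory} \textbf{162} (2016), 255--274.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}. Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.
\bibitem{KK} D. Kelmer and A. Kontorovich, Effective equidistribution of shears and applications. \emph{Math. Ann.} \textbf{370} (2018), 381--421.
\bibitem{KK2} D. Kelmer and A. Kontorovich, Exponents for the equidistribution of shears and applications. \emph{J. Number Theory} \textbf{208} (2020), 1--46.
\bibitem{KS} H. Kim, Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$, with Appendix 2 by H. Kim and P. Sarnak. \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 139--183.
\bibitem{OS} H. Oh and N. A. Shah, Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids. \emph{Israel J. Math.} \textbf{199} (2014), 915--931.
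\bibitem{Sardari} N. T. Sardari, Optimal strong approximation for quadratic forms. \emph{Duke Math. J.} \textbf{168} (2019), 1887--1927.
\bibitem{SX} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations. \emph{Duke Math. J.} \textbf{64} (1991), 207--227.
\bibitem{Venkatesh} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity. \emph{Ann. of Math.} \textbf{172} (2010), 989--1094.
\bibitem{XZ} F. Xu and R. Zhang, Counting integral points on indefinite ternary quadratic equations over number fields. \emph{Q. J. Math.} \textbf{74} (2023), 659--685.
\bibitem{Young} M. P. Young, Explicit calculations with Eisenstein series. \emph{J. Number Theory} \textbf{199} (2019), 1--48.
\bibitem{Zhang} R. Zhang, Effective count of integer points on ternary affine quadrics and effective equidistribution. arXiv:2603.21080.
\end{thebibliography}
\end{document}
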